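\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defin}{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\vol{\operatorname{vol}}
\def\Sym{\operatorname{Sym}}
\def\Ann{\operatorname{Ann}}
\def\conv{\operatorname{conv}}
\def\d{\partial}
\def\l{\lambda}
\def\e{\varepsilon}
\def\G{\Gamma}

\title[Projective bundle rings and push-pull polytopes]
{Every projective bundle ring over a polytope comes from a push-pull polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiritchenko proved that, under additional hypotheses, the Khovanskii--Pukhlikov ring of a push-pull polytope obeys the projective bundle formula in rank two. We extend the construction to all ranks and to truncations in all codimensions, give a necessary and sufficient condition for the formula, and find all volume polynomials of lattice push-pull polytopes up to a twist. In particular, for every lattice polytope and every choice of Chern classes, the projective bundle ring is realized over $\Z$ by a lattice push-pull polytope. As an application, we get polytope models for the Chow rings and degree polynomials of all towers of projective bundles over smooth projective toric varieties.
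\end{abstract}

\maketitle

\section{Introduction}
Let $E$ be a vector bundle of rank $r$ on a smooth projective variety $X$, and $\P(E)$ the bundle of lines in $E$. With $c_i=c_i(E^*)$, the projective bundle formula reads
\begin{equation}\label{e.chi}
CH^*(\P(E))\simeq CH^*(X)[x]/(\chi),\qquad \chi(x)=x^r-c_1x^{r-1}+\ldots+(-1)^rc_r.
\end{equation}
If $X$ is the toric variety of a polytope $P$, then $CH^*(X)$ is the Khovanskii--Pukhlikov ring $R_P$, which is built from the volume polynomial of $P$ \cite{KhP}. If moreover $E$ splits, then $\P(E)$ is toric too, and its polytope is a Cayley sum of polytopes analogous to $P$. Iteration leads to the cubes of Grossberg and Karshon \cite{GK}. Only polynomials $\chi$ that split into linear factors arise in this way.

To go beyond the split case, Kiritchenko \cite{Ki} introduced {\em push-pull polytopes}. Such a polytope $\Delta$ is the Cayley sum of $P$ and $Q$, where $Q$ is obtained from a polytope analogous to $P$ by cutting off some faces of codimension two. Her main theorem \cite[Theorem 4.1]{Ki} gives an isomorphism $R_\Delta\simeq R_P[x]/(x^2-c_1x+c_2)$ under two assumptions. All coefficients in the expansion of the removed volume must be represented by elements of $R_P$, and this volume must satisfy a certain differential equation. The theorem does not say whether the assumptions are necessary, or for which $c_1$ and $c_2$ they can be met.

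In this paper, we allow any rank $r\ge2$ and cuts along faces of any codimension $\ge 2$. We first replace the assumptions by a necessary and sufficient condition (Theorem \ref{t.criterion}). This contains the theorem of \cite{Ki}, removes part of its hypotheses and proves the converse. Our main result is that the condition can always be met (Theorem \ref{t.main}): {\em for every lattice polytope $P$, simple or not, and all homogeneous $c_1,\ldots,c_r\in R_P$ of degrees $1,\ldots,r$, there is a lattice push-pull polytope $\Delta$ over $P$ such that
$$R_\Delta\simeq R_P[x]/(x^r-c_1x^{r-1}+\ldots+(-1)^rc_r)$$
with integer coefficients.} More generally, we list all volume polynomials of lattice push-pull polytopes up to a {\em twist}. A twist is the counterpart of tensoring $E$ with a line bundle, and does not change the ring. If twists are forbidden, then the only obstruction for rational truncations is positivity of $c_2$, apart from boundary cases (Theorem \ref{t.notwist}). Applications to towers of projective bundles and an explicit polytope for the Horrocks--Mumford bundle are given in Section \ref{s.applications}.

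The algebra behind Theorem \ref{t.criterion} is Macaulay duality, and is close to the theory of projective bundle ideals of Smith and Stong \cite{SS}. For rings of the form \eqref{e.chi} with formal Chern classes see also \cite{LP,LS}, and for toric bundles see \cite{HKhM}. The new part of our work is the construction of the polytopes. Its closest predecessor is Shephard's theorem that every positive log-concave sequence is the sequence of mixed volumes of two convex bodies \cite{Sh}, which Huh used to realize multidegrees up to a multiple \cite{H}. For a simplex $P$, Shephard's construction yields a version of our existence results with rational polytopes. Ayzenberg and Masuda \cite{AM} realized all real Poincar\'e duality algebras generated by linear forms using multi-fans, where convexity is not required. Newton--Okounkov bodies of projectivized toric vector bundles of rank two were described by Gonz\'alez \cite{Go}.

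Our method is to put thin caps on the facets of $P$ (Section \ref{ss.caps}). The layers of a cap are Cayley sums over the facet, so the problem of prescribing mixed volumes reproduces itself in one dimension less.

\section{Reminder on virtual polytopes and volumes of faces}\label{s.reminder}
We identify a convex polytope $K\subset\R^n$ with its support function $K(\xi)=\max_{x\in K}\xi(x)$. Then Minkowski sums, convex hulls and inclusions become sums, maxima and inequalities. A {\em virtual polytope} is a difference of two convex polytopes. It is called lattice (rational) if both can be taken lattice (rational). Volume extends to a polynomial $\vol$ on virtual polytopes. For the facts on mixed volumes used below see \cite[Section 5.1]{Sch}.

Fix a lattice polytope $P\subset\R^n$ of dimension $n\ge1$. Polytopes with the same normal fan as $P$ are {\em analogous} to $P$. Let $L_P$ be the group of lattice virtual polytopes that are linear on every cone of this fan. A {\em family} over $P$ is a subgroup $L\subset L_P$ that contains $P$. An element $B\in L$ acts on polynomials as the directional derivative $\d_B$. The {\em Khovanskii--Pukhlikov ring} of the family is
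$$R_P=\Sym(L)/\Ann(\vol_P|_L),$$
where $\vol_P$ is the restriction of $\vol$ to $L_P$. The main case is $L=L_P$; smaller families appear when the push-pull construction is iterated.

For a face $F\subset P$ and a polytope $P'$ analogous to $P$, let $F(P')$ be the corresponding face of $P'$. Its volume, normalized so that the lattice parallel to $F$ has covolume one, defines a rational polynomial $\vol_F$ on $L_P$. Let $N_P^k$ be the group generated by the polynomials $\vol_F$ for all faces $F$ of codimension $k$. It is free of finite rank. If $e_F$ denotes the primitive outer normal of a facet $F$, then Minkowski's formula says that
\begin{equation}\label{e.mink}
\d_B\vol_P=\sum_F B(e_F)\vol_F,\qquad B\in L_P.
\end{equation}
Applied to the faces of $P$, it gives $\d_BN_P^k\subset N_P^{k+1}$.

For every facet $F$, choose $\nu_F\in\Z^n$ with $e_F(\nu_F)=1$. Projection along $\nu_F$ identifies $F(P')$ with a polytope in $H_F=\ker e_F$, and so defines a homomorphism $L_P\to L_F$. Pulling back polynomials, we get surjections
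\begin{equation}\label{e.onto}
\bigoplus_F N_F^{k-1}\longrightarrow N_P^k,\qquad k\ge1,
\end{equation}
which will be suppressed in the notation.

For a virtual polytope $M$, define polynomials $v_k(M)$ on $L_P$ by the expansion
$$\vol(P'+sM)=\sum_{k=0}^n\frac{s^k}{k!}\,v_k(M)(P').$$
Thus $v_0(M)=\vol_P$, $v_k(\rho M)=\rho^kv_k(M)$, and
\begin{equation}\label{e.shift}
v_k(M+B)=\sum_{j=0}^k\binom kj\d_B^{\,k-j}v_j(M),\qquad B\in L_P\otimes\R.
\end{equation}

\begin{lemma}\label{l.integral}
For lattice virtual polytopes $M_1,\ldots,M_k$, the restriction of $\d_{M_1}\cdots\d_{M_k}\vol$ to $L_P$ lies in $N^k_P$. Also, $v_1(M_1)=\sum_FM_1(e_F)\vol_F$.
\end{lemma}
\begin{proof}
Write each $M_i$ as a difference of lattice polytopes, and let $\widetilde P$ be the sum of $P$ and all these polytopes. Then $L_{\widetilde P}$ contains $L_P$ and all $M_i$, and the derivative in question lies in $N^k_{\widetilde P}$. Let $\widetilde F\subset\widetilde P$ and $F\subset P$ be the faces on which a given covector is maximal. The restriction of $\vol_{\widetilde F}$ to $L_P$ is $\vol_F$ if $\dim F=\dim\widetilde F$, and zero otherwise. This proves the first claim. The second follows in the same way from \eqref{e.mink} for $\widetilde P$.
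\end{proof}

Replacing $P$ by $(n+1)P$ does not affect our theorems. So we assume in the proofs that every face of $P$ has a lattice point in its relative interior. Let $A$ be a lattice translate of $P$ with the origin in its interior, and let $A_F\subset H_F$ be such a translate of the facet $F$. We write $h$ both for $\d_P=\d_A$ acting on $N^*_P$ and for $\d_{A_F}$ acting on $N^*_F$. These actions commute with \eqref{e.onto}. If $G$ is a facet of $F$, we write $e_G$ for its primitive outer normal in $H_F$ (the facet $F$ will always be specified). By \eqref{e.mink},
\begin{equation}\label{e.h2}
h^2\vol_P=\sum_F\sum_{G\subset F}A(e_F)A_F(e_G)\vol_G.
\end{equation}
Every face $G$ of codimension two occurs here with a positive coefficient.

\section{Definition of push-pull polytopes of any rank}\label{s.def}
Call a virtual polytope $M$ {\em admissible} over $P$ if $\l P+M$ is convex for large $\l$. Then $P'+sM$ is convex for any $P'$ analogous to $P$ and small $s>0$. Admissible polytopes form a convex cone that contains $L_P\otimes\R$. They are convex on each cone of the normal fan of $P$. Hence, for admissible $M$ and $B\in L_P\otimes\R$,
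\begin{equation}\label{e.rays}
M(e_F)\le B(e_F)\ \text{ for all facets } F\quad\Longrightarrow\quad M\le B.
\end{equation}

We call an admissible $M$ a {\em truncation} of $B$ if $M(e_F)=B(e_F)$ for all $F$. In this case, for large $\l$ the polytope $Q=\l P+M$ lies in $\widehat P=\l P+B$ and meets all its facets. The codimension two truncations of \cite{Ki} are obtained by intersecting $\widehat P$ with half-spaces, each of which removes a thin neighborhood of a face of codimension two and has boundary parallel to that face.

\begin{defin}
Let $r\ge2$, let $M_1,\ldots,M_{r-1}$ be admissible, and let $f_1,\ldots,f_{r-1}$ be the standard basis of $\R^{r-1}$. For $P'$ analogous to $P$ and $s>0$ such that all $P'+sM_j$ are convex, put
$$\Delta(s,P')=\conv\Big((P'\times0)\cup\bigcup_j\,(P'+sM_j)\times sf_j\Big)\subset\R^n\times\R^{r-1}.$$
The polytope $\Delta=\Delta(1,\l P)$ for a large integer $\l$ is a {\em push-pull polytope of rank $r$} over $P$. If $M_1=M$ and the other $M_j$ are zero, we denote it by $\Delta_r(M)$.
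\end{defin}

Thus $\Delta_2(M)$ is the Cayley sum of $\l P$ and $Q=\l P+M$. Up to a reflection of the last coordinate, this is the definition of \cite{Ki}.

In terms of support functions, $\Delta(s,P')=P'+sC$, where
$$C(\xi,\eta)=\max\big(0,\,M_1(\xi)+\eta_1,\ldots,M_{r-1}(\xi)+\eta_{r-1}\big).$$
As in \cite{Ki}, let $\vol_\Delta(s,P')$ be the volume polynomial on $L\oplus\Z C$, and put
$$R_\Delta=\Sym(L)[\d_s]/\Ann(\vol_\Delta).$$
Neither depends on $\l$. Since $P\times 0$ is a Minkowski summand of $\Delta$, all elements of $L$, as well as $C=\Delta-\l P$, are linear on the normal cones of $\Delta$. So for lattice $M_j$ the group $L\oplus\Z C$ is a family over $\Delta$, and the construction can be repeated.

The fiber of $\Delta(s,P')$ over a point $y$ of the simplex $\{y_j\ge0,\ \sum y_j\le s\}$ is $P'+\sum y_jM_j$. The integral of $y^a/a!$ over this simplex is $s^{|a|+r-1}/(|a|+r-1)!$ for every multi-index $a$. Therefore $\vol_\Delta$ has the form
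\begin{equation}\label{e.W}
W(s,P')=\sum_{k=0}^n\frac{s^{k+r-1}}{(k+r-1)!}\,w_k(P'),\qquad w_0=\vol_P,
\end{equation}
with $w_k=\sum_{|a|=k}\d_{M_1}^{a_1}\cdots\d_{M_{r-1}}^{a_{r-1}}\vol$. For lattice $M_j$ we have $w_k\in N^k_P$ by Lemma \ref{l.integral}. For $\Delta_r(M)$ we have $w_k=v_k(M)$.

\subsection{Caps on facets}\label{ss.caps}
We now describe admissible polytopes for which $v_k(M)$ can be computed facet by facet. Consider the open cones
$$U_F=\{\xi\ |\ \xi(\nu_F)>\kappa A_F(\xi)\}\ni e_F.$$
Since $A_F(\xi)$ is comparable to a norm of $\xi|_{H_F}$, the cone $U_F$ shrinks to the ray through $e_F$ as $\kappa\to\infty$. Fix a positive integer $\kappa$ such that the cones $U_F$ are pairwise disjoint, and every $\xi\in U_F$ attains its maximum on $P$ at a point of $F$.

\begin{defin}
A {\em profile} of height $b>0$ on a facet $F$ is a continuous piecewise linear path $\Pi(y)$, $0\le y\le b$, of virtual polytopes in $H_F$ admissible over $F$, such that $\Pi(0)=0$ and the slopes $\Pi'_1,\Pi'_2,\ldots$ of its successive linear pieces satisfy
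$$-\kappa A_F\ge\Pi'_1\ge\Pi'_2\ge\ldots$$
as functions of $\xi$. A profile is lattice (rational) if $b$ and the break points are integers (rational numbers), and the values of $\Pi$ at these points are lattice (rational) virtual polytopes. Put
$$u_k(\Pi)=k\int_0^bv_{k-1}(\Pi(y))\,dy,\qquad k=1,\ldots,n,$$
where $v_{k-1}$ is computed over $F$.
\end{defin}

\begin{lemma}\label{l.caps}
Let a profile $\Pi_F$ of height $b_F$ be given on every facet $F$. Then there is an admissible $M\ge0$ such that
$$M(e_F)=b_F,\qquad v_k(M)=\sum_Fu_k(\Pi_F)\quad(k=1,\ldots,n).$$
If all profiles are lattice (rational), then so is $M$.
\end{lemma}
\begin{proof}
Put $\Phi_{F,y}(\xi)=\Pi_F(y)(\xi)+y\,\xi(\nu_F)$ and
$$M=\max\big(0,\ \max_{F,\,y}\Phi_{F,y}\big).$$
Since $\Pi_F(y)\le-\kappa yA_F$, we have $\Phi_{F,y}\le0$ outside $U_F$. So $M$ vanishes outside $\bigcup U_F$, and only the facet $F$ contributes to $M$ on $U_F$. In particular, $M(e_F)=b_F$.

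Take $P'$ analogous to $P$ and $s>0$ such that all $F(P')+s\Pi_F(y)$ are convex. It is enough to require this at the break points and at $y=b_F$, so it holds for small $s$. Define the {\em cap}
$$\G_F=\bigcup_{0\le y\le b_F}\big(F(P')+s\Phi_{F,y}\big).$$
It is convex because the slopes of $\Pi_F$ decrease, and it is the convex hull of its slices at the break points and the endpoints. Let $K$ be the convex hull of $P'$ and all caps. The support function of $F(P')$ is at most $P'$, with equality on $U_F$. Hence
$$K=P'+sM.$$
Taking $P'=\l P$ with large $\l$ and $s=1$, we see that $M$ is an admissible virtual polytope, and is lattice or rational if the profiles are.

We claim that $K$ is just the union of $P'$ and the caps. Let $x\in K\setminus P'$. The set $S=\{\xi\ |\ \xi(x)>P'(\xi)\}$ is a nonempty convex cone on which $M>0$. Being connected, it lies in a single $U_F$. It contains the normal of every facet inequality of $P'$ violated by $x$. So $x$ violates exactly one of these inequalities, namely that of $F$.

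Put $K_F=\conv(P'\cup\G_F)$. We have $\xi(x)\le K(\xi)=K_F(\xi)$ on $U_F$, and $\xi(x)\le P'(\xi)=K_F(\xi)$ outside $U_F$. Hence $x\in K_F$, that is, $x\in[p,q]$ for some $p\in P'$ and $q\in\G_F$. The segment $[p,x]$ meets the hyperplane of $F(P')$ at a point $x_0\in K_F$. This point satisfies all other facet inequalities of $P'$, since their normals lie outside $U_F$. Thus $x_0\in F(P')\subset\G_F$, and $x\in[x_0,q]\subset\G_F$, as claimed.

Points of $\G_F\setminus F(P')$ violate the inequality of $F$, and hence no other. So these sets are disjoint from each other and from $P'$, and
$$\vol(P'+sM)=\vol(P')+s\sum_F\int_0^{b_F}\vol_{n-1}\big(F(P')+s\Pi_F(y)\big)\,dy.$$
It remains to compare the coefficients of $s^k/k!$.
\end{proof}

\section{Khovanskii--Pukhlikov rings of push-pull polytopes}\label{s.KhP}
Fix $P$, a family $L$ over $P$, and $r\ge2$. Let $c_i\in\Sym^i(L)$ for $i=1,\ldots,r$, and $c_0=1$. The same letters denote the classes in $R_P$. Define $\chi$ as in \eqref{e.chi}, and define the Segre classes $\sigma_k$ by
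$$1+\sigma_1+\sigma_2+\ldots=\big(1-c_1+c_2-\ldots+(-1)^rc_r\big)^{-1}.$$

\subsection{A criterion for the projective bundle formula}
\begin{thm}\label{t.criterion}
Let $\Delta$ be any push-pull polytope of rank $r$ over $P$, and write $\vol_\Delta$ in the form \eqref{e.W}. The following are equivalent:
\begin{enumerate}
\item[(a)] there is an isomorphism $R_P[x]/(\chi)\simeq R_\Delta$ that fixes $\d_B$ for $B\in L$ and takes $x$ to $\d_s$;
\item[(b)] $\sum_{i=0}^{\min(k,r)}(-1)^ic_iw_{k-i}=0$ on $L$ for $k=1,\ldots,n$;
\item[(c)] $w_k=\sigma_k\vol_P$ on $L$ for $k=1,\ldots,n$.
\end{enumerate}
The same holds for any homogeneous polynomial $W$ of the form \eqref{e.W}, with $\Sym(L)[\d_s]/\Ann(W)$ in place of $R_\Delta$.
\end{thm}

\begin{remark}
Let $r=2$, and let $Q$ be a codimension two truncation of $\widehat P$. In the notation of \cite{Ki}, we have $c_1=\d_{\widehat P-P}$, $c_2=D_{\mathcal F}$ and
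$$\d_s\vol_\Delta=\vol_P(P'+sc_1)-q(s,P'+sc_1).$$
Condition $(**)$ of \cite[Theorem 4.1]{Ki} says that $\chi(\d_s)$ kills this polynomial. That is (b) for $k\ge2$, while (b) for $k=1$ holds for every truncation. So the existence of the operators $D_3,\ldots,D_n$ need not be assumed there. Conversely, if (a) holds for some $c_1,c_2$, then (c) for $k=1,2$ identifies them with the classes of \cite{Ki}, and all hypotheses of that theorem follow from (b) and (c).
\end{remark}

\begin{proof}[Proof of Theorem \ref{t.criterion}]
The polynomials $\sigma_k\vol_P$ form the unique solution of the recursion (b), so (b) and (c) are equivalent. Differentiating \eqref{e.W}, we get
$$\chi(\d_s)W=\sum_{k=1}^n\frac{s^{k-1}}{(k-1)!}\sum_{i=0}^{\min(k,r)}(-1)^ic_iw_{k-i};$$
the terms with $k>n$ vanish for degree reasons. So (b) means that $\chi(\d_s)W=0$, and (a) implies (b).

Assume (b) and (c). By (c), every operator in $\Sym(L)$ that kills $\vol_P$ also kills $W$. So the homomorphism in (a) is well defined, and it is onto. A nonzero element of $R_P[x]/(\chi)$ can be written as $a(x)=\sum_{j\le d}a_jx^j$ with $d<r$ and $a_d\ne0$ in $R_P$. The restriction of $\d_s^{\,r-1-d}a(\d_s)W$ to $s=0$ is $a_d\vol_P\ne0$. Hence the homomorphism is injective.
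\end{proof}

\subsection{Realization of all projective bundle rings}
By a {\em twist} of $W(s,P')$ we mean the polynomial $W(s,P'+stP)$, where $t\in\Z$. It is obtained by an invertible change of variables in $L\oplus\Z$, so it defines an isomorphic ring.

\begin{thm}\label{t.main}
Let $P$ be any lattice polytope, $L$ any family over $P$, and $r\ge2$.
\begin{enumerate}
\item For arbitrary $w_k\in N^k_P$ $(k=1,\ldots,n)$, some twist of the polynomial \eqref{e.W} is the volume polynomial of $\Delta_r(M)$ for an admissible lattice $M$. Thus, up to a twist, the volume polynomials of lattice push-pull polytopes of rank $r$ over $P$ are exactly the polynomials \eqref{e.W} with $w_k\in N_P^k$.
\item For arbitrary $c_1,\ldots,c_r\in R_P$ of degrees $1,\ldots,r$, there are an integer $t$ and a lattice truncation $M$ of an element of $L$ such that
$$R_P[x]/(x^r-c_1x^{r-1}+\ldots+(-1)^rc_r)\simeq R_{\Delta_r(M)}.$$
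The isomorphism fixes $\d_B$ for $B\in L$ and takes $x$ to $\d_s-t\d_P$.
\end{enumerate}
\end{thm}

We deduce the theorem from the following statement, which is suited for induction on $n$. In it, $T$ tends to infinity through an unbounded set of positive numbers, and the symbols $o$ and $O$ refer to any norms on the spaces $N^k_P\otimes\R$.

\begin{prop}\label{p.Z}
Let $\alpha,\beta$ be real numbers with $\alpha^2>\beta$. Suppose that for every $T$ we are given integers $b_F$, one for each facet, and elements $v_k\in N_P^k$ $(2\le k\le n)$ such that
$$b_F=\alpha TA(e_F)+o(T),\qquad v_2=\beta T^2h^2\vol_P+o(T^2),\qquad v_k=O(T^k).$$
Then for all large $T$ there is an admissible lattice $M$ with $M(e_F)=b_F$ for all $F$ and $v_k(M)=v_k$ for $2\le k\le n$.
\end{prop}
\begin{proof}
For $n=1$, take the element of $L_P$ with the two given values. Let $n\ge2$. Put $v_0=\vol_P$ and $v_1=\sum b_F\vol_F=\alpha Th\vol_P+o(T)$.

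First, we make the numbers $b_F$ small and positive. Let $m$ be the least integer such that $b_F+mA(e_F)\ge2$ for all $F$. Then $m=-\alpha T+o(T)$. It is enough to find $M+mA$ instead of $M$, with the data transformed by \eqref{e.shift}. So we may assume that
$$2\le b_F=o(T),\qquad v_2=-\gamma T^2h^2\vol_P+o(T^2),\qquad v_k=O(T^k),$$
where $\gamma=\alpha^2-\beta>0$.

Second, we distribute the data among the facets. We write $v_k=\sum_Fu_{F,k}$ with $u_{F,k}\in N_F^{k-1}$ so that $u_{F,k}=O(T^k)$, $u_{F,1}=b_F\vol_F$, and
$$u_{F,2}=\sum_{G\subset F}z_{F,G}\vol_G,\qquad \Z\ni z_{F,G}=-\gamma T^2A(e_F)A_F(e_G)+o(T^2).$$
For $k\ge3$, we use a fixed section of the surjection \eqref{e.onto} of free abelian groups. For $k=2$, we round the numbers $-\gamma T^2A(e_F)A_F(e_G)$ to integers. By \eqref{e.h2}, the resulting element of $N^2_P$ differs from $v_2$ by $o(T^2)$. We correct the difference using a fixed section of the surjection $(z_{F,G})\mapsto\sum z_{F,G}\vol_G$ onto $N_P^2$.

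Third, we construct a lattice profile $\Pi$ of height $b_F$ on each facet $F$ such that $u_k(\Pi)=u_{F,k}$ for all $k$. By Lemma \ref{l.caps}, this will finish the proof. Put $b=b_F$ and $\tau=\kappa(b-1)=o(T)$. We claim that for large $T$ there is a lattice $\Psi$, admissible over $F$, with
\begin{equation}\label{e.psi}
\begin{gathered}
\Psi(e_G)=z_{F,G}+\tau bA_F(e_G),\\
v_j(\Psi)=u_{F,j+1}+\tau h\,u_{F,j}\qquad(1\le j\le n-1).
\end{gathered}
\end{equation}
The condition for $j=1$ follows from the first line by Lemma \ref{l.integral} and \eqref{e.mink}. The values prescribed in the first line are $-\gamma A(e_F)T^2A_F(e_G)+o(T^2)$. For $j\ge2$, the prescribed value of $v_j(\Psi)$ lies in $N_F^j$ and is $O(T^{j+1})=o(T^{2j})$. So the induction hypothesis applies to $F$, with $(T,\alpha,\beta)$ replaced by $(T^2,-\gamma A(e_F),0)$. This proves the claim.

Let $\Pi$ be the piecewise linear path with values $0$, $-\tau A_F$, $\Psi$ at $y=0$, $b-1$, $b$. Its slopes are $-\kappa A_F$ and $\Psi+\tau A_F$. For large $T$ we have $\Psi(e_G)\le-(\tau+\kappa)A_F(e_G)$ for all $G$. By \eqref{e.rays}, the second slope is at most the first, so $\Pi$ is a lattice profile.

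On the second piece, $\Pi(b-1+y)=y\Psi-(1-y)\tau A_F$. Using \eqref{e.shift} and the identity $k\binom{k-1}j\int_0^1y^j(1-y)^{k-1-j}dy=1$, we find
$$u_k(\Pi)=(b-1)(-\tau h)^{k-1}\vol_F+\sum_{j=0}^{k-1}(-\tau h)^{k-1-j}v_j(\Psi).$$
Hence $u_1(\Pi)=b\vol_F$ and $u_{j+1}(\Pi)=v_j(\Psi)-\tau h\,u_j(\Pi)$. By \eqref{e.psi}, the elements $u_{F,j}$ satisfy the same recursion with the same initial term. So $u_k(\Pi)=u_{F,k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Taylor's formula, $W(s,P'+stP)$ has the form \eqref{e.W} with $w_k$ replaced by
$$v_k=\sum_{j=0}^k\binom{k+r-1}{k-j}(th)^{k-j}w_j\in N_P^k.$$
Write $w_1=\sum a_F\vol_F$ with $a_F\in\Z$, and put $b_F=rtA(e_F)+a_F$. Then $v_1=\sum b_F\vol_F$. The hypotheses of Proposition \ref{p.Z} hold with $T=t$, $\alpha=r$ and $\beta=\binom{r+1}2$, because $\alpha^2-\beta=\binom r2>0$. So for large $t$ there is an admissible lattice $M$ with $v_k(M)=v_k$ for all $k$. Together with \eqref{e.W}, this proves the first part.

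For the second part, let $c_1=\d_B$ with $B\in L$. Take $w_k=\sigma_k\vol_P\in N_P^k$ and $a_F=B(e_F)$. Then $M$ is a truncation of $B+rtA$. After a lattice translation, which preserves all $v_k(M)$, it is a truncation of $B+rtP\in L$. By Theorem \ref{t.criterion}, the ring defined by $W$ is $R_P[x]/(\chi)$ with $x=\d_s$. The twist turns $\d_s$ into $\d_s-t\d_P$.
\end{proof}

\subsection{Chern classes without a twist}
If condition (a) of Theorem \ref{t.criterion} holds, we call $c_1,\ldots,c_r\in R_P$ the {\em Chern classes} of $\Delta$. They are unique by (c). The next theorem tells which Chern classes come from truncations, up to the boundary of a polyhedral cone.

\begin{thm}\label{t.notwist}
Let $n\ge2$, let $c_1=\d_B$ with $B\in L$, and let $c_2,\ldots,c_r$ be arbitrary. Consider representations
$$c_2\vol_P=\sum_Gz_G\vol_G\quad\text{on }L,$$
where $G$ runs through all faces of $P$ of codimension two.
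\begin{enumerate}
\item If there is a representation with all $z_G>0$, then $c_1,\ldots,c_r$ are the Chern classes of $\Delta_r(M)$ for some rational truncation $M$ of $B$.
\item If such a truncation exists, then there is a representation with all $z_G\ge0$.
\end{enumerate}
\end{thm}

The proof again uses caps with two layers, but now the inductive step is done in the lower layer.

\begin{prop}\label{p.Q}
For any rational numbers $b_F$ there are constants $m,\gamma>0$ with the following property. For all rational $z_G\ge\gamma$ and all $v_k\in N_P^k\otimes\Q$ $(3\le k\le n)$, there is an admissible rational $M\ge-mA$ such that
$$M(e_F)=b_F,\qquad v_2(M)=-\sum_Gz_G\vol_G,\qquad v_k(M)=v_k\quad(3\le k\le n).$$
If all $b_F$ vanish, then these equalities can be achieved for all rational $z_G>0$.
\end{prop}
\begin{proof}
The last claim follows from the first: solve the problem for the data $\rho^2z_G$, $\rho^kv_k$ with a large integer $\rho$, and divide $M$ by $\rho$.

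The first claim is clear for $n=1$, so let $n\ge2$. Choose a positive integer $m$ with $b_F+mA(e_F)>0$ for all $F$. Passing from $M$ to $M+mA$ changes $v_2$ by an element of $N^2_P\otimes\Q$ that depends only on $m$ and the $b_F$. This change can be absorbed into $\gamma$. So it is enough to treat the case where all $b_F>0$, and to find $M\ge0$ in this case. We take
$$\gamma=\max_{G\subset F}\,2(1+\kappa b_F^2)A_F(e_G).$$
Put $u_{F,2}=-\frac12\sum_{G\subset F}z_G\vol_G$. As every $G$ lies in exactly two facets, the sum of the $u_{F,2}$ is the required value of $v_2(M)$. For $k\ge3$, write $v_k=\sum_Fu_{F,k}$ using \eqref{e.onto}. By Lemma \ref{l.caps}, it suffices to find a rational profile $\Pi$ of height $b=b_F$ on each $F$ with $u_k(\Pi)=u_{F,k}$ for $2\le k\le n$.

Let $\e\in(0,b)$ be rational, and let $\Psi$ be admissible over $F$. Take the piecewise linear path $\Pi$ with values $0$, $\Psi$, $\Psi-\e^{-1}A_F$ at $y=0$, $b-\e$, $b$. By \eqref{e.shift},
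$$u_k(\Pi)=(b-\e)v_{k-1}(\Psi)+\e\sum_{j=0}^{k-1}\binom kj\Big(-\frac h\e\Big)^{k-1-j}v_j(\Psi).$$
The coefficient of $v_{k-1}(\Psi)$ is $b+(k-1)\e\ne0$. So the equations $u_k(\Pi)=u_{F,k}$ determine the required values $v_{k-1}(\Psi)\in N_F^{k-1}\otimes\Q$ one after another. The first two equations are
\begin{align*}
u_{F,2}&=(b+\e)v_1(\Psi)-h\vol_F,\\
u_{F,3}&=(b+2\e)v_2(\Psi)-3hv_1(\Psi)+\e^{-1}h^2\vol_F;
\end{align*}
the second is absent if $n=2$. Put $\Theta=(b+\e)\Psi$. The first equation holds if
$$\Theta(e_G)=A_F(e_G)-z_G/2\quad\text{for all } G\subset F.$$
These values do not depend on $\e$. Let $m_F,\gamma_F$ be the constants that the induction hypothesis assigns to them. The second equation requires
$$v_2(\Theta)=-b\,\e^{-1}h^2\vol_F+O(1),\qquad\e\to0.$$
By \eqref{e.h2} for $F$, for small $\e$ the right hand side is a rational combination of the volumes of all codimension two faces of $F$ with coefficients at most $-\gamma_F$. Hence there is an admissible rational $\Theta\ge-m_FA_F$ that solves all the equations.

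It remains to check that $\Pi$ is a profile. Its slopes are $\Theta/(b^2-\e^2)$ and $-\e^{-2}A_F$. The choice of $\gamma$ and \eqref{e.rays} give $\Theta\le-\kappa b^2A_F$. Since $m_F$ does not depend on $\e$, for small $\e$ we get
$$-\kappa A_F\ge\frac{\Theta}{b^2-\e^2}\ge-\frac{m_FA_F}{b^2-\e^2}\ge-\frac{A_F}{\e^2},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.notwist}]
Truncations of $B$ have the form $M=B+M_0$, where $M_0$ is admissible and vanishes at all $e_F$. By Theorem \ref{t.criterion} and \eqref{e.shift}, the polytope $\Delta_r(M)$ has the given Chern classes if and only if
\begin{equation}\label{e.centered}
v_k(M_0)=\sum_{j=0}^k\binom kj(-c_1)^{k-j}\sigma_j\vol_P\quad\text{on }L,\qquad k=1,\ldots,n.
\end{equation}
The right hand side is $0$ for $k=1$, and $-c_2\vol_P$ for $k=2$. In the first part of the theorem, the $z_G$ solve a rational linear system, so they can be taken rational. Thus this part follows from Proposition \ref{p.Q}.

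For the second part, we show that $-v_2(M_0)$ is always a nonnegative combination of the $\vol_G$. After scaling, we may assume that $Q=\l P+M_0$ is a convex lattice polytope. Put $\widetilde P=P+Q$. By \eqref{e.mink},
$$\d_{M_0}^2\vol_{\widetilde P}=\sum_{\widetilde F}M_0(e_{\widetilde F})\,\d_{M_0}\vol_{\widetilde F},$$
where $\widetilde F$ runs through the facets of $\widetilde P$. By \eqref{e.rays}, $M_0\le0$. Suppose that $M_0(e_{\widetilde F})\neq0$, and let $G\subset P$, $G'\subset Q$ be the faces on which $e_{\widetilde F}$ is maximal. Then $G$ is not a facet, so $\vol_{\widetilde F}$ vanishes on $L_P$. Therefore, for $P'$ analogous to $P$,
$$\d_{M_0}\vol_{\widetilde F}(P')=\d_Q\vol_{\widetilde F}(P')=\frac d{ds}\Big|_{s=0^+}\vol_{n-1}\big(G(P')+sG'\big).$$
If $G$ has codimension two, this is $\vol_G(P')$ times the width of $G'$ in the direction transverse to $G$. If the codimension is greater, it is zero.
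\end{proof}

\begin{remark}
Proposition \ref{p.Q} also shows that no equation with $k\ge3$ can be dropped from Theorem \ref{t.criterion}(b). Indeed, take $c_1=0$ and $c_2=h^2$. Since $v_3(M),\ldots,v_n(M)$ can be chosen freely, there is a truncation that violates one given equation and satisfies all the others.
\end{remark}

\begin{example}\label{e.tetra}
Cuts of codimension two are not enough for Theorem \ref{t.notwist}. Let $r=2$, and let $P$ be the standard tetrahedron, so that $\l P=\{x_0+\ldots+x_3=\l,\ x_i\ge0\}$. A nontrivial codimension two truncation $\l P+M_0$ removes the union of six sets $\{(x_i,x_j)\in Z_{ij}\}$. Here the $Z_{ij}\subset\R^2_{\ge0}$ are bounded, independent of $\l$, and of total area $a>0$. For large $\l$, these sets have volumes $\int_{Z_{ij}}(\l-x_i-x_j)$, and their pairwise intersections have bounded volumes. So the removed volume is $a\l-a'$ with $a'>0$, and $v_3(M_0)=6a'>0$. On the other hand, \eqref{e.centered} requires $v_3(M_0)=c_1c_2\vol_P$. Thus the classes $c_1=0$, $c_2=h^2$ come from a truncation, but not from one of codimension two.
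\end{example}

We do not know whether cuts of codimension two always suffice for the second part of Theorem \ref{t.main}, where a twist is allowed.

\section{Applications to projective bundles}\label{s.applications}
\subsection{Towers of projective bundles}
Since Theorem \ref{t.main} puts no conditions on the base, it can be iterated. The vector bundles in the next statement need not be split or equivariant.

\begin{cor}\label{c.tower}
Let $Y$ be a variety of dimension $d$ obtained from a smooth projective toric variety by successive projectivizations of vector bundles of any ranks. Then there are a lattice polytope $\Delta\subset\R^d$, a family $L'$ over it, and a surjective homomorphism $D:L'\to\operatorname{Pic}(Y)$ such that
$$d!\,\vol(B)=D(B)^d\quad\text{for all }B\in L'.$$
The map $\d_B\mapsto D(B)$ is an isomorphism $R_\Delta\simeq CH^*(Y)$ over $\Z$.
\end{cor}
\begin{proof}
For a smooth projective toric variety this is the Khovanskii--Pukhlikov description of the Chow ring \cite{KhP}. Suppose that $(P,L,D)$ has the stated properties for a variety $X$ of dimension $n$. Let $\pi:Y=\P(E)\to X$, where $E$ has rank $r\ge2$, and put $\zeta=c_1(\mathcal O(1))$. Let $c_i\in R_P$ correspond to $c_i(E^*)$. Then \eqref{e.chi} holds with $x=\zeta$, and $\pi_*\zeta^{k+r-1}=\sigma_k$ \cite[Chapter 3]{F}. Hence
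$$\frac{(\pi^*D(P')+s\zeta)^d}{d!}=\sum_{k=0}^n\frac{s^{k+r-1}}{(k+r-1)!}\cdot\frac{\sigma_k\,D(P')^{n-k}}{(n-k)!}.$$
This is the polynomial \eqref{e.W} with $w_k=\sigma_k\vol_P$. Take $M$ and $t$ from the proof of Theorem \ref{t.main}, and put $\Delta=\Delta_r(M)$ and $L'=L\oplus\Z C$. The homomorphism $P'+sC\mapsto\pi^*D(P'+stP)+s\zeta$ has the required properties.
\end{proof}

The members of $L'$ are true convex polytopes on a nonempty open cone. We do not claim that this cone covers all ample classes on $Y$, or that its members are Newton--Okounkov bodies of $Y$.

\subsection{The Horrocks--Mumford bundle}
This is a bundle of rank two on $\P^4$ with $c_1=5h$ and $c_2=10h^2$ \cite{HM}. The polynomial $x^2-5hx+10h^2$ does not factor, so a Cayley sum of two analogous simplices cannot produce it. We construct a lattice push-pull polytope with exactly these Chern classes. Over a simplex, one cap of height one is enough at each step.

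Let $S_k=\conv(0,f_1,\ldots,f_k)\subset\R^k$. For a virtual polytope $\Psi$ in $\R^k$ we have $v_j(\Psi)=a_jh^j\vol_{S_k}$ for some numbers $a_j$, and we write $\Psi\sim(a_0,\ldots,a_k)$. Let $\Psi\le0$ be admissible over $S_{k-1}$, and put $\Psi^+(\xi)=\max(\xi_k,\Psi(\xi))$. Then $\Psi^+\le S_k$. Comparing support functions separately for $\xi_k\ge0$ and $\xi_k<0$, we get for large $\l$
$$\l S_k+\Psi^+=\conv\big((\l S_k+f_k)\cup(\l S_{k-1}+\Psi)\big).$$
Since $\l S_{k-1}+\Psi\subset\l S_{k-1}$, this polytope is the union of the simplex $\l S_k+f_k$ and the Cayley sum of its base with $\l S_{k-1}+\Psi$. So if $\Psi\sim(a_0,\ldots,a_{k-1})$, then $\Psi^+\sim(1,a_0,\ldots,a_{k-1})$. Together with \eqref{e.shift}, this gives
\begin{align*}
\Psi_1&=-4559\,S_1&&\sim(1,-4559),\\
\Psi_2&=\Psi_1^+-60\,S_2&&\sim(1,-59,-1079),\\
\Psi_3&=\Psi_2^+-10\,S_3&&\sim(1,-9,21,-9),\\
M&=\Psi_3^++4\,S_4&&\sim(1,5,15,25,-25).
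\end{align*}
The last row lists the first five coefficients of $(1-5h+10h^2)^{-1}$. For an integer $\l>4625$, the polytope $Q=\l S_4+M$ is the convex hull of the four simplices
$$(\l+4)S_4+f_4,\quad(\l-6)S_3+f_3,\quad(\l-66)S_2+f_2,\quad(\l-4625)S_1.$$
By Theorem \ref{t.criterion}, the Cayley sum $\Delta\subset\R^5$ of $\l S_4$ and $Q$ satisfies
$$R_\Delta\simeq\Z[h,x]/(h^5,\ x^2-5hx+10h^2),$$
which is the Chow ring of the projectivized Horrocks--Mumford bundle.

\end{document}
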